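\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\Lie{\mathcal L}
\def\g{\mathsf g}
\def\kk{\mathsf k}
\def\M{\mathsf M}
\def\id{\mathrm{id}}
\def\tr{\operatorname{tr}}
\def\dd{\mathrm d}
\def\of{\bar{\mathrm f}}
\def\ra{\triangleright}

\title{\bf Cauchy problem and Einstein manifolds\\ in noncommutative geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the vacuum Einstein equations on a manifold deformed by an arbitrary Drinfeld twist. They require the braided symmetric part of the Ricci tensor to be proportional to the metric, which need be neither central nor equivariant.

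We prove that the Cauchy problem has one and only one solution, to all orders in the deformation parameter, for analytic data whose classical limit satisfies the Einstein constraints and an explicit open condition. No gauge freedom is left. On any non-null hypersurface transverse to the symplectic leaves the open condition can be achieved by an arbitrarily small diffeomorphism. Hence {\sl every} analytic Einstein metric, of any dimension and signature, is locally isometric to the classical limit of a noncommutative Einstein metric, and this holds along entire Cauchy surfaces. The examples include closed vacuum universes, the Schwarzschild exterior and real metrics on Moyal--Weyl space.
\end{abstract}

\tableofcontents

\section{Introduction}

In a theory of gravity the metric is the unknown. Noncommutative gravity therefore needs a Riemannian geometry that admits all metrics, and not only those adapted to the noncommutative structure. Such a geometry was set up for Moyal--Weyl space in \cite{NCG1} and for general Drinfeld twists in \cite{NCG2}. Aschieri \cite{A} proved that on a braided commutative algebra with triangular Hopf algebra symmetry, and with finitely generated projective module of vector fields, each metric has exactly one Levi-Civita connection. He used its Ricci tensor to define noncommutative Einstein manifolds. The Bianchi identities of this geometry are developed further in \cite{A2}. For Levi-Civita connections in other settings see \cite{W,AW,MR}.

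Much less is known about solutions of the field equations. The exact solutions of \cite{SS,OS,AC} use twists built, wholly or in part, from symmetries of a classical solution, so that the deformation drops out of the equations. Linear perturbations of such solutions are studied in \cite{HJSS,H26}. We know of no general existence theorem.

There are two difficulties. The first is that the Ricci tensor is not braided symmetric, so that $Ric=\lambda\g$ has more components than the metric $\g$. Following \cite{HJSS}, we keep the braided symmetric part of this equation. The second appears on expanding $\g=g_0+\hbar g_1+\dots$ in the deformation parameter. The metric $g_0$ is Einstein, and each $g_m$ has to solve the linearized Einstein equations with a source built from $g_0,\dots,g_{m-1}$. By the contracted Bianchi identity this source must be conserved. The twist breaks invariance under ordinary diffeomorphisms, so nothing guarantees conservation, and there is an obstruction at every order.

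In this paper we remove all these obstructions, for arbitrary twists and without symmetry assumptions. We obtain:
{\sl i)} Existence and uniqueness for the Cauchy problem (Theorem \ref{main}). The data are all the components of $\g$ and of its first derivative on a hypersurface $\Sigma$. Their classical limit has to satisfy the Einstein constraints and to be {\it regular}, meaning that an explicit endomorphism $\M$ of $TM|_\Sigma$ is invertible.
{\sl ii)} A deformation theorem for all analytic Einstein metrics (Theorem \ref{deform} and Corollary \ref{local}). If $\Sigma$ is transverse to the symplectic leaves, any such metric becomes regular along the whole of $\Sigma$ after an arbitrarily small diffeomorphism. It is then isometric, near $\Sigma$, to the classical limit of a noncommutative Einstein metric.
{\sl iii)} A local version of {\sl ii)} for real metrics and the real part of the equations, when the Moyal--Weyl product is Hermitian (Theorem \ref{real}).

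The solutions are formal power series in $\hbar$, as is the twist. Their coefficients are analytic on one neighbourhood of $\Sigma$, independent of the order. We make no claim about convergence in $\hbar$, non-analytic data or existence for all time. The antisymmetric part of the Ricci tensor cannot in general be required to vanish as well (Remark \ref{antisym}).

Our method is to read each obstruction as an equation for the gauge freedom left by the previous order. This idea is familiar from discretized gravity \cite{GP,DH} and from DeTurck's work on prescribed Ricci curvature \cite{DT}. What has to be shown is that these equations can be solved. We find that they form a fourth order system of Cauchy--Kovalevskaya type with leading coefficient $\M$. Its last Cauchy datum absorbs the deformed constraint equations, so no elliptic problem has to be solved on $\Sigma$. The invertibility of $\M$ is then obtained by convex integration, using Kuiper's corrugations \cite{K,G}.

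In Section \ref{sec2} we write the twisted geometry in terms of ordinary tensors and compute the first order correction to the Ricci tensor. In Section \ref{sec3} we solve the Cauchy problem for a general class of deformations of the Einstein equations. Results {\sl i)} and {\sl ii)} are proven in Section \ref{sec4}. Section \ref{sec5} contains the examples and result {\sl iii)}.

\section{Drinfeld twists, Levi-Civita connection and Ricci tensor}\label{sec2}

Throughout, $M$ is a real analytic manifold of dimension $n\geq2$ and $\mathfrak g$ is a finite dimensional Lie algebra of analytic vector fields on $M$, with basis $\{X_a\}$. Metrics have arbitrary signature. We work over $\mathbb R[[\hbar]]$; the substitution $\hbar\to\mathrm i\hbar/2$ gives the conventions usual in physics.

\subsection{Twisted Riemannian geometry}

Let $\F\in(U\mathfrak g\otimes U\mathfrak g)[[\hbar]]$ be a Drinfeld twist, that is, a counital $2$-cocycle, with
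\begin{equation}\label{twist}
\F^{-1}=\of^\alpha\otimes\of_\alpha=1\otimes1+\hbar\,r^{ab}X_a\otimes X_b+O(\hbar^2)~,\qquad r^{ab}=-r^{ba}~.
\end{equation}
Any twist equal to $1\otimes1$ modulo $\hbar$ is gauge equivalent to one of this form, because the second cohomology of the coalgebra $U\mathfrak g$ is $\Lambda^2\mathfrak g$ \cite{Dr}. The associated Poisson bivector on $M$ is $\pi=r^{ab}X_a\otimes X_b$.

The algebra $U\mathfrak g$ acts by Lie derivatives on tensors and on connections. The Lie derivative of a connection $\nabla$ with coefficients $\Gamma_{ij}^k$ is the tensor
\begin{equation}\label{LieGamma}
(\Lie_X\nabla)_{ij}{}^k=X^l\partial_l\Gamma_{ij}^k-\Gamma_{ij}^l\partial_lX^k+\Gamma_{lj}^k\partial_iX^l+\Gamma_{il}^k\partial_jX^l+\partial_i\partial_jX^k~.
\end{equation}
If $S,T$ are tensors or connections, with components $S_I,T_J$ in a chart, we set
\[
S_I\star T_J:=(\of^\alpha\ra S)_I\,(\of_\alpha\ra T)_J~.
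\]
On functions this is the product of the braided commutative algebra $A=(C^\infty(M)[[\hbar]],\star)$.

Twisting is an equivalence of symmetric closed monoidal categories. It identifies tensors and connections over $A$ with power series of ordinary ones, and the braiding with the flip \cite{AS,BSS}, \cite[\S2.4]{A}. Thus a metric on $A$ is a series $\g=\sum\hbar^mg_m$ of symmetric tensors whose {\it classical limit} $g_0$ is nondegenerate.

\begin{proposition}\label{dict}
Under this identification the Levi-Civita connection and the Ricci tensor of \cite{A} are given by
\begin{gather}
\Gamma_{ij}^k=\Gamma_{ji}^k~,\qquad \Gamma_{ij}^l\star\g_{lk}=\tfrac12(\partial_i\g_{jk}+\partial_j\g_{ik}-\partial_k\g_{ij})~,\label{LC}\\
R_{ijk}{}^l=\partial_i\Gamma_{jk}^l-\partial_j\Gamma_{ik}^l+\Gamma_{jk}^p\star\Gamma_{ip}^l-\Gamma_{ik}^p\star\Gamma_{jp}^l~,\qquad Ric_{jk}=R_{ijk}{}^i~.\label{curv}
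\end{gather}
\end{proposition}
\begin{proof}
The equivalence leaves equivariant linear operations unchanged, and replaces an equivariant bilinear operation $\mathsf b$ by $\mathsf b\circ\F^{-1}$. To apply this to connections, embed them in the $U\mathfrak g$-module of operators $\nabla=\kappa\,\dd+\Gamma$ with $\kappa$ constant. The action on $\kappa$ is through the counit.

The torsion and the trace are linear operations, hence unchanged. Metric compatibility reads $\kappa\,\dd\langle\nu,\g\rangle=\langle\nabla\nu,\g\rangle$ for all contravariant $2$-tensors $\nu$. Left connections act from the right, so the arguments occur in the order $\nu,\nabla,\g$. By the cocycle identity, the twisted condition is $\mathsf b(\of^\alpha\ra\nabla,\of_\alpha\ra\g)=0$, where $\mathsf b(\nabla,\g)_{ijk}=\kappa\,\partial_i\g_{jk}-\Gamma_{ij}^l\g_{lk}-\Gamma_{ik}^l\g_{lj}$. For $\kappa=1$ counitality turns this into
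\[
\partial_i\g_{jk}=\Gamma_{ij}^l\star\g_{lk}+\Gamma_{ik}^l\star\g_{lj}~.
\]
For symmetric $\Gamma$ this is equivalent to \eqref{LC}, by the usual permutation of indices.

The curvature comes from the operation $(\nabla,\nabla')\mapsto\dd_{\nabla'}\circ\nabla$, with the arguments in this order. On a vector field $s$ it gives
\[
s^k\big(\kappa'\partial_i\Gamma_{jk}^l+\Gamma_{jk}^p\Gamma'^{\,l}_{ip}\big)+\partial_is^k\big(\kappa'\Gamma_{jk}^l-\kappa\Gamma'^{\,l}_{jk}\big)-(i\leftrightarrow j)~.
\]
On $\of^\alpha\ra\nabla\otimes\of_\alpha\ra\nabla$ the second bracket vanishes by counitality, and the first gives \eqref{curv}.
\end{proof}

For the Moyal--Weyl twist these are the formulae of \cite{NCG1}. The rest of the paper uses only \eqref{twist}--\eqref{curv}.

\subsection{Einstein equations and their first order term}

Fix $\lambda\in\mathbb R$. Round brackets on indices denote symmetrization.

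\begin{definition}
A noncommutative Einstein metric is a metric $\g$ on $A$ such that
\begin{equation}\label{Einstein}
\E(\g)_{jk}:=Ric_{(jk)}-\lambda\,\g_{jk}=0~.
\end{equation}
\end{definition}

Equation \eqref{LC} determines $\Gamma$ recursively in $\hbar$. Therefore $\E=\sum\hbar^m\E_m$, where $\E_0(g)=Ric(g)-\lambda g$ is the classical operator. Each $\E_m(g)$ is a polynomial in $g^{-1}$ and in the derivatives of $g$ and of the $X_a$.

Let $g$ be an ordinary metric, with classical Levi-Civita connection $\nabla$ and curvature $R$. We set
\[
h_a:=\Lie_{X_a}g~,\qquad L_a:=\Lie_{X_a}\nabla~,
\]
and move indices with $g$.

\begin{proposition}\label{first}
The coefficient of $\hbar$ in the twisted Ricci tensor $Ric_{jk}$ of $g$ has symmetric part
\begin{equation}\label{E1}
\E_1(g)_{jk}=-r^{ab}\Big(g^{im}L_{a\,jk}{}^l\,L_{b\,iml}+(\Lie_{X_a}R)_{i(jk)}{}^l\,h_{b\,l}{}^i\Big)~.
\end{equation}
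If $g$ is flat, its antisymmetric part is $r^{ab}g^{im}L_{a\,ik}{}^lL_{b\,jml}$.
\end{proposition}
\begin{proof}
By \eqref{LC} the twisted connection is $\nabla+\hbar C+O(\hbar^2)$ with $C_{jk}{}^i=-r^{ab}L_{a\,jk}{}^lh_{b\,l}{}^i$. By \eqref{curv} the coefficient in question is
\[
\nabla_iC_{jk}{}^i-\nabla_jC_{ik}{}^i+r^{ab}\big(L_{a\,jk}{}^lL_{b\,il}{}^i-L_{a\,ik}{}^lL_{b\,jl}{}^i\big)~.
\]
Taking Lie derivatives of the curvature and of $\nabla g=0$ gives
\[
\nabla_iL_{a\,jk}{}^l-\nabla_jL_{a\,ik}{}^l=(\Lie_{X_a}R)_{ijk}{}^l~,\qquad
\nabla_jh_{b\,l}{}^i=L_{b\,jl}{}^i+g^{im}L_{b\,jml}~.
\]
The first summand of $\nabla h_b$ cancels the bracket above, and there remains
\[
r^{ab}\Big(-(\Lie_{X_a}R)_{ijk}{}^lh_{b\,l}{}^i-g^{im}L_{a\,jk}{}^lL_{b\,iml}+g^{im}L_{a\,ik}{}^lL_{b\,jml}\Big)~.
\]
The second term is symmetric in $j,k$. The third is antisymmetric because $r^{ab}=-r^{ba}$.
\end{proof}

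\section{Cauchy problem for deformations of the Einstein equations}\label{sec3}

We first recall the analytic Cauchy problem for the classical and the linearized Einstein equations, in the form we need. We then give a criterion, involving only $\E_1$, under which a deformation can be solved to all orders.

Let $\Sigma=\{t=0\}$, where $t$ is an analytic function on $M$ and $\xi:=\dd t$ does not vanish on $\Sigma$. For a metric $g$ we write $|\xi|^2=g^{ij}\xi_i\xi_j$, which may be negative, and we call $\Sigma$ {\it non-null} if $|\xi|^2\neq0$ on $\Sigma$. Unless otherwise stated we use coordinates $(t,y)$ with $y$ constant along a fixed transverse analytic vector field. All statements in this section concern a neighbourhood of $\Sigma$.

A power series in $\hbar$ is called {\it analytic} if each point has a complex neighbourhood to which all its coefficients extend holomorphically.

\subsection{Classical and linearized equations}

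We call a square analytic system of order $m$ {\it normal} if the coefficient of $\partial_t^m$ is invertible on $\Sigma$. For a quasilinear system this coefficient is evaluated on the Cauchy data. By the Cauchy--Kovalevskaya theorem a normal system has a unique analytic solution with prescribed analytic derivatives $\partial_t^j$, $j<m$, on $\Sigma$. Local solutions glue along $\Sigma$ by uniqueness. For linear systems there is no loss of domain; the following argument is Walter's \cite{Wa}.

\begin{lemma}\label{cone}
Consider a linear normal system near $(t,y)=(0,0)$. For all small $\delta$ and large $C$ the following holds on $\Omega=\{(t,y)\in\mathbb C^n:|y|+C|t|<\delta\}$. If the right hand side is holomorphic on $\Omega$ and the Cauchy data are holomorphic on $\Omega\cap\{t=0\}$, then the solution is holomorphic on $\Omega$.
\end{lemma}
\begin{proof}
Take as unknowns all derivatives of order less than that of the system, and subtract their initial values. We obtain $U=\int_0^t(\mathsf AU+f)\,\dd t$, where $\mathsf A$ is a first order operator in $y$ with bounded holomorphic coefficients and $f$ is holomorphic on $\Omega$.

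Let $\delta'<\delta\leq1$ and $d=\delta'-|y|-C|t|$. On holomorphic functions on $\{d>0\}$ use the norm $\|U\|=\sup d\,|U|$. Cauchy's inequality on discs of radius $d/2$ gives $|\mathsf AU|\leq c\,\|U\|d^{-2}$, with $c$ depending only on the coefficients. Integrating along a ray in $t$ yields $\|\int_0^t\mathsf AU\,\dd t\|\leq(c/C)\|U\|$. Since $f$ is bounded on $\{d>0\}$, for $C>c$ the contraction principle gives a holomorphic solution there. Now let $\delta'\to\delta$.
\end{proof}

For a metric $g$ and a symmetric tensor $T$ define
\[
\beta(T)_k=\nabla^jT_{jk}-\tfrac12\nabla_k\tr T~,\qquad N(T)_k=\xi^jT_{jk}-\tfrac12\,\xi_k\tr T~.
\]
The difference $\beta(T)-\partial_tN(T)$ contains no $t$-derivatives of $T$. The contracted Bianchi identity is $\beta(\E_0(g))=0$. By the Gauss and Codazzi equations, $N(\E_0(g))|_\Sigma$ depends only on $g$ modulo $O(t^2)$. Its vanishing is the system of {\it Einstein constraints}. The next two lemmas are classical, cf.~\cite{CB}.

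\begin{lemma}\label{classical}
Let $k_0$ be an analytic metric for which $\Sigma$ is non-null and the constraints hold. There is an analytic metric $\gamma=k_0+O(t^2)$ with $\E_0(\gamma)=0$. The other such metrics are the $\phi^*\gamma$, where $\phi=\id+O(t^3)$ is an analytic diffeomorphism.
\end{lemma}
\begin{proof}
In Gaussian coordinates of $k_0$ set $\gamma=\pm\dd s^2+\gamma_s$. The tangential components of $\E_0(\gamma)=0$ are a normal second order system for $\gamma_s$, which we solve with the data of $k_0$. The Bianchi identity is then a normal, linear and homogeneous first order system for the remaining components of $\E_0(\gamma)$. These vanish on $\Sigma$ by the constraints, hence everywhere.

Given a second solution $g$, let $\phi$ map its normal geodesics to those of $\gamma$. Uniqueness for the tangential system gives $g=\phi^*\gamma$. The two families of geodesics have the same initial velocities and accelerations, so $\phi=\id+O(t^3)$. The converse is clear.
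\end{proof}

Let $g_0$ be analytic, with $\E_0(g_0)=0$ and $\Sigma$ non-null, and let $P$ be the linearization of $\E_0$ at $g_0$. Linearizing the Bianchi identity, the covariance of $\E_0$ and the constraints, we get
\begin{equation}\label{Pid}
\beta(Ph)=0~,\qquad P\Lie_vg_0=0~,\qquad N(Ph)|_\Sigma=0\ \text{ if }\ h=O(t^2)~.
\end{equation}
Set $(\delta^*\omega)_{jk}=\nabla_{(j}\omega_{k)}$. The operators $P':=P-\delta^*\beta$ and $\beta\delta^*$ have principal parts $-\frac12\nabla^i\nabla_i$ and $\frac12\nabla^i\nabla_i$. Both are therefore normal.

\begin{lemma}\label{linear}
Let $S,k$ be analytic symmetric tensors. The problem $Ph+S=0$, $h=k+O(t^2)$ has an analytic solution if and only if
\begin{equation}\label{solv}
\beta(S)=0~,\qquad N(Pk+S)|_\Sigma=0~.
\end{equation}
One solution is $h=k+h'$, where $P'h'=-Pk-S$ and $h'=O(t^2)$. The others are the $h+\Lie_vg_0$ with $v=O(t^3)$ analytic.
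\end{lemma}
\begin{proof}
The conditions are necessary by \eqref{Pid}. Assume them, define $h'$ and $h$ as stated, and put $\omega=\beta(h')$. Then $Ph+S=\delta^*\omega$, so $\beta\delta^*\omega=0$. On $\Sigma$ we have $\omega=0$ and
\[
\tfrac12|\xi|^2\partial_t\omega=N(\delta^*\omega)=N(Ph')+N(Pk+S)=0~.
\]
Hence $\omega=0$ and $h$ is a solution. So is $h+\Lie_vg_0$ for $v=O(t^3)$.

Let $u$ be the difference of two solutions. Solve the normal system $\beta(\Lie_vg_0)=\beta(u)$ with $v=O(t^2)$. Since $\beta(u)=O(t)$, in fact $v=O(t^3)$. Then $u-\Lie_vg_0$ is $O(t^2)$ and is annihilated by $P'$, so it vanishes.
\end{proof}

\subsection{Deformed equations}

Consider any series $\E=\sum\hbar^m\E_m$ of operators from metrics to symmetric tensors, with $\E_0(g)=Ric(g)-\lambda g$. We assume that in coordinates $\E_m(g)$ is a polynomial in $g^{-1}$ and in the derivatives of $g$. We also assume that, near each point, its coefficients are holomorphic on a complex neighbourhood independent of $m$.

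\begin{theorem}\label{abstract}
Let $\kk=\sum\hbar^mk_m$ be an analytic series of symmetric tensors, with $k_0$ and $\gamma$ as in Lemma \ref{classical}. Suppose that for some $p\geq3$:
\begin{enumerate}
\item $\phi\mapsto\E_1(\phi^*\gamma)$ is a differential operator of order at most $p$ in the diffeomorphism $\phi$.
\item There is a bundle isomorphism $\sigma:TM|_\Sigma\to T^*M|_\Sigma$ such that, for $\phi=\id+\frac{t^p}{p!}w+O(t^{p+1})$,
\[
N(\E_1(\phi^*\gamma))=N(\E_1(\gamma))+\sigma(w)\quad\text{on }\Sigma~.
\]
\end{enumerate}
Then on a neighbourhood of $\Sigma$ there is an analytic series $\g$ with $\E(\g)=0$ and $\g=\kk+O(t^2)$. If $p=3$, its germ along $\Sigma$ is unique.
\end{theorem}
\begin{proof}
The equation of order zero is $\E_0(g_0)=0$. For $m\geq1$ the problem of order $m$ is
\begin{equation}\label{orderm}
Pg_m+S_m=0~,\qquad g_m=k_m+O(t^2)~,
\end{equation}
where $S_m$ depends on $g_0,\dots,g_{m-1}$, and $S_1=\E_1(g_0)$. By Lemma \ref{linear} it is solvable precisely when
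\begin{equation}\tag{$\mathrm C_m$}
\beta(S_m)=0~,\qquad N(Pk_m+S_m)|_\Sigma=0~.
\end{equation}
We show that the freedom in the choice of $g_m$ can be used to satisfy $(\mathrm C_{m+1})$.

\medskip\noindent{\it The classical limit.} Put $g_0=\phi^*\gamma$ with $\phi=\id+\frac{t^p}{p!}w+O(t^{p+1})$. Since $\E_0(g_0)=0$, the form $N(Pk_1)|_\Sigma$ is the derivative at $g_0$, in the direction $k_1$, of the constraint map $g\mapsto N(\E_0(g))|_\Sigma$. As $g_0=k_0+O(t^2)$, it does not depend on $\phi$. By assumption 2, the second equation in $(\mathrm C_1)$ therefore holds for exactly one $w$, which is analytic.

The first equation in $(\mathrm C_1)$ is
\begin{equation}\label{gauge}
\beta_{\phi^*\gamma}\big(\E_1(\phi^*\gamma)\big)=0~.
\end{equation}
By assumption 1 it is quasilinear of order $p+1$ in $\phi$. The derivative $\partial_t^{p+1}\phi$ occurs only in $\partial_tN(\E_1(\phi^*\gamma))$, and on the Cauchy data just found its coefficient is $\sigma$. The system is normal, and so determines $\phi$.

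\medskip\noindent{\it The linearization.} With $g_0$ now fixed, define on vector fields
\[
Qv:=\frac{\dd}{\dd s}\Big|_{s=0}\E_1(g_0+s\Lie_vg_0)-\Lie_v\big(\E_1(g_0)\big)~.
\]
The first term is the derivative of $\E_1((\phi\circ\exp sv)^*\gamma)$. Hence $Q$ has order at most $p$, and
\begin{equation}\label{NQ}
N(Qv)|_\Sigma=\sigma(\partial_t^pv|_\Sigma)\qquad\text{for }v=O(t^p)~.
\end{equation}
It follows that $\beta Q$ is normal of order $p+1$.

\medskip\noindent{\it The induction.} Let $m\geq1$. Suppose that $g_0,\dots,g_{m-1}$ solve the problems of order less than $m$ and that $(\mathrm C_m)$ holds. Let $h$ be the particular solution of \eqref{orderm} given by Lemma \ref{linear}, and put
\[
G=g_0+\dots+\hbar^{m-1}g_{m-1}+\hbar^mh~,\qquad \E(G)=\hbar^{m+1}S+O(\hbar^{m+2})~.
\]
The general solution of \eqref{orderm} is $g_m=h+\Lie_vg_0$ with $v=O(t^3)$. To find how $S_{m+1}$ depends on $v$, consider
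\[
G'=e^{\hbar^m\Lie_v}G=G+\hbar^m\Lie_vg_0+\hbar^{m+1}q+O(\hbar^{m+2})~.
\]
Here $q=O(t^2)$, because $v=O(t^3)$. The classical operator is covariant, $\E_0(G')=e^{\hbar^m\Lie_v}\E_0(G)$, and $\E_0(G)=-\hbar\,\E_1(g_0)+O(\hbar^2)$. Therefore
\[
\E(G')=\hbar^{m+1}(S+Qv)+O(\hbar^{m+2})~.
\]
By the definition of $S_{m+1}$, the same coefficient equals $Pq+S_{m+1}$. So $S_{m+1}=S+Qv-Pq$. By \eqref{Pid} the term $Pq$ drops out of $(\mathrm C_{m+1})$, which becomes
\begin{equation}\label{veq}
\beta Qv=-\beta(S)~,\qquad N(Qv)|_\Sigma=-N(Pk_{m+1}+S)|_\Sigma~.
\end{equation}
For $v=O(t^p)$ the second equation fixes $\partial_t^pv|_\Sigma$, by \eqref{NQ}. The first then has a unique solution. This completes the induction.

\medskip\noindent{\it The domain.} Each step after the construction of $g_0$ consists of a Cauchy problem for $P'$ and one for $\beta Q$. These two operators do not depend on $m$. Around a point of $\Sigma$ choose a domain $\Omega$ for which Lemma \ref{cone} holds for both. Take it so small that $g_0$, $g_0^{-1}$, all the $k_m$ and the coefficients of all the $\E_m$ are holomorphic on $\Omega$, and $\sigma^{-1}$ is holomorphic on $\Omega\cap\{t=0\}$. By induction all the $g_m$ are holomorphic on $\Omega$.

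The constructions on two such domains agree near $\Sigma$, by uniqueness for normal systems. They then agree on the intersection of the real parts, which is a union of $t$-intervals through $\Sigma$. The union of these real parts is the required neighbourhood.

\medskip\noindent{\it Uniqueness.} Every solution satisfies all the conditions $(\mathrm C_m)$. By Lemmas \ref{classical} and \ref{linear}, at each order it is of the form considered above, with $\phi=\id+O(t^3)$ and $v=O(t^3)$. For $p=3$ we have seen that these conditions determine $\phi$ and each $v$.
\end{proof}

\section{Noncommutative Einstein manifolds}\label{sec4}

We return to the twisted operator \eqref{Einstein}. We show that Theorem \ref{abstract} applies with $p=3$ to an open set of Cauchy data. We then show that every metric can be moved into this set by a diffeomorphism.

\subsection{Existence and uniqueness}

Along $\Sigma$ define
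\[
Y:=r^{ab}\,\xi(X_b)\,X_a=\pi(\,\cdot\,,\xi)~.
\]
This vector field is tangent to $\Sigma$, since $\xi(Y)=\pi(\xi,\xi)=0$. It is nonzero exactly where $\Sigma$ is transverse to the symplectic leaves of $\pi$. For a metric $g$, with $\xi^\sharp$ the vector dual to $\xi$, we further define along $\Sigma$
\begin{equation}\label{defM}
D:=r^{ab}\,\xi(X_b)\,L_a~,\qquad \M(g)\,u:=D(\xi^\sharp,u)-\xi(u)\,g^{ij}D(\partial_i,\partial_j)~.
\end{equation}
Thus $D$ is a symmetric bilinear map with values in $TM$, and $\M(g)$ is an endomorphism of $TM|_\Sigma$. By \eqref{LieGamma}, $D$ equals $Y^l\partial_l\Gamma$ plus terms in which the Christoffel symbols are not differentiated. Since $Y$ is tangent to $\Sigma$, the endomorphism $\M(g)$ depends only on $g$ modulo $O(t^2)$.

\begin{definition}
A metric $g$ is regular along $\Sigma$ if $\Sigma$ is non-null and $\M(g)$ is invertible at each point of $\Sigma$.
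\end{definition}

\begin{theorem}[Cauchy problem]\label{main}
Let $\F$ be a Drinfeld twist as in \eqref{twist}. Let $\kk=\sum\hbar^mk_m$ be an analytic series of symmetric tensors near $\Sigma$, with $k_0$ a metric that is regular along $\Sigma$. An analytic noncommutative Einstein metric $\g$ with
\[
\g_{ij}|_\Sigma=\kk_{ij}|_\Sigma~,\qquad\partial_t\g_{ij}|_\Sigma=\partial_t\kk_{ij}|_\Sigma\qquad\text{for all }i,j
\]
exists on a neighbourhood of $\Sigma$ if and only if $k_0$ satisfies the Einstein constraints. In this case its germ along $\Sigma$ is unique, and its classical limit is isometric to the classical development of $k_0$.
\end{theorem}
\begin{proof}
The constraints are necessary because $\E_0(g_0)=0$. Assume them and let $\gamma$ be given by Lemma \ref{classical}. We verify the assumptions of Theorem \ref{abstract} with $p=3$, using \eqref{E1}.

For $g=\phi^*\gamma$, the metric and its curvature depend on the first derivatives of $\phi$, and the Christoffel symbols on the second. So $h_a$ and $\Lie_{X_a}R$ have order two in $\phi$, and $L_a$ has order three. This gives assumption 1.

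Let $\phi=\id+\frac{t^3}6w+O(t^4)$. Passing from $\gamma$ to $g$ changes the metric and the curvature by $O(t^2)$, and it changes $\Gamma_{jk}^l$ by $t\,\xi_j\xi_kw^l+O(t^2)$. Hence on $\Sigma$ the tensors $h_a$ and $\Lie_{X_a}R$ are unchanged, while $L_{a\,jk}{}^l$ changes by $\xi(X_a)\xi_j\xi_kw^l$. In \eqref{E1} the term quadratic in $w$ has the factor $r^{ab}\xi(X_a)\xi(X_b)=0$. Since $r^{ab}\xi(X_a)L_b=-D$, we find on $\Sigma$
\begin{equation}\label{symbol}
\E_1(\phi^*\gamma)_{jk}-\E_1(\gamma)_{jk}=\xi_j\xi_k\,\gamma^{il}d_{il}-|\xi|^2d_{jk}~,\qquad d_{jk}:=D_{jk}{}^lw_l~.
\end{equation}
This tensor is trace free. Contracting it with $\xi^ju^k$ gives
\[
\sigma(w)(u)=-|\xi|^2\,\gamma\big(\M(\gamma)u,w\big)~.
\]
Now $\M(\gamma)=\M(k_0)$ is invertible, so $\sigma$ is an isomorphism. This gives assumption 2.
\end{proof}

\begin{remark}
The deformed equations differ from the classical ones in two respects. They determine the evolution of the lapse and the shift, already in the classical limit, through \eqref{gauge}. They also impose no constraints on the data $k_m$ with $m\geq1$.
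\end{remark}

\subsection{Deformation of arbitrary Einstein metrics}

To make $\M$ invertible we use small, rapidly oscillating diffeomorphisms. In the next two lemmas all objects are smooth, and $g$ is a metric for which $\Sigma$ is non-null.

A {\it patch} is a relatively compact coordinate domain $U\subset\Sigma$ with a distinguished coordinate $y^1$. We require that, on $\overline U$, the form $\eta=\dd y^1$ be non-null for the induced metric and satisfy $\eta(Y)\neq0$. We put $\mathcal H=\ker\eta\subset TU$, which has codimension two in $TM|_U$.

A {\it loop} on the patch is a family $Z(x,s)\in\operatorname{End}(T_xM)$ that vanishes on $\mathcal H$, has compact support in $x\in U$, and is $2\pi$-periodic with mean zero in $s\in\mathbb R$.

\begin{lemma}\label{corrugation}
For every loop $Z$ there are diffeomorphisms $\psi_\mu$ of $M$ that tend to the identity in $C^2$ as $\mu\to\infty$ and satisfy, uniformly on $\Sigma$,
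\[
\M(\psi_\mu^*g)(x)=\M(g)(x)+Z(x,\mu y^1(x))+O(\mu^{-1})~.
\]
Their supports shrink to that of $Z$, and the error term vanishes outside the support of $Z$.
\end{lemma}
\begin{proof}
Extend the coordinates of $U$ so that they are constant along the gradient lines of $t$. Then $\eta$ is orthogonal to $\xi$. Let $a(x,s)$ and $b(x,s)$ be vector valued, periodic in $s$ and supported where $Z$ is. Let $\chi$ be a cutoff function equal to $1$ near $0$. In these coordinates set
\[
\psi_\mu=\id+v~,\qquad v=\mu^{-3}\chi(\mu t)\big(a(x,\mu y^1)+\mu t\,b(x,\mu y^1)\big)~.
\]
Then $v$ is $O(\mu^{-1})$ in $C^2$ and bounded in $C^3$. Up to $O(\mu^{-1})$, the metric and the Christoffel symbols are therefore unchanged, while $\partial_l\Gamma_{jk}$ changes by $\partial_l\partial_j\partial_kv$. Denote $\partial_s$ by a prime. As $\xi(Y)=0$, on $\Sigma$ the tensor $D_{jk}$ changes by
\[
\eta(Y)\big(\eta_j\eta_k\,a'''+(\xi_j\eta_k+\eta_j\xi_k)\,b''\big)+O(\mu^{-1})~.
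\]
By \eqref{defM}, up to $O(\mu^{-1})$ the change in $\M$ is
\begin{equation}\label{deltaM}
\eta(Y)\big(|\xi|^2\,\eta\otimes b''-|\eta|^2\,\xi\otimes a'''\big)~.
\end{equation}
Since $Z$ vanishes on $\mathcal H$, we can write $Z=\eta\otimes z_1+\xi\otimes z_2$, where $z_1,z_2$ have mean zero. Taking primitives of mean zero, we find periodic $a,b$ for which \eqref{deltaM} equals $Z$.
\end{proof}

\begin{lemma}\label{loop}
Let $W$ be an automorphism of $TM|_\Sigma$. Let $B$ be an endomorphism that has compact support in a patch and vanishes on $\mathcal H$. Then there is a loop $Z$ such that $W-B+Z(\cdot,s)$ is invertible for all $s$.
\end{lemma}
\begin{proof}
The span $V$ of $\partial_t$ and $\partial_{y^1}$ is a complement of $\mathcal H$. Identify it with $\mathbb C$ and let $\mathsf p$ be the projection onto $V$ along $\mathcal H$. The Bessel function $J_0(\alpha)=\frac1{2\pi}\int_0^{2\pi}e^{\mathrm i\alpha\cos s}\dd s$ is positive up to its first zero $\alpha_0$. For a compactly supported function $\alpha:U\to[0,\alpha_0)$ put
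\[
\zeta(x,s)=\frac{e^{\mathrm i\alpha(x)\cos s}}{J_0(\alpha(x))}~,\qquad Z=W\circ(\zeta-1)\circ\mathsf p~.
\]
The mean of $\zeta$ is $1$, so $Z$ is a loop. The map $W^{-1}(W-B+Z)$ is the identity on $\mathcal H$, and on $TM/\mathcal H\simeq V$ it induces $\zeta-\mathsf pW^{-1}B|_V$. It is invertible where $B=0$. On the support of $B$ it is invertible if we take $\alpha$ there so close to $\alpha_0$ that $|\zeta|=1/J_0(\alpha)>\|\mathsf pW^{-1}B|_V\|$.
\end{proof}

\begin{theorem}[Deformation of Einstein metrics]\label{deform}
Let $\F$ be a Drinfeld twist as in \eqref{twist}, and let $g$ be any analytic metric on $M$ with $Ric(g)=\lambda g$. Let $\Sigma$ be non-null and transverse to the symplectic leaves of $\pi$. Then on a neighbourhood of $\Sigma$ there are an analytic open embedding $\Phi$ into $M$ and an analytic noncommutative Einstein metric
\[
\g=\Phi^*g+\hbar g_1+\hbar^2g_2+\dots~.
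\]
The $2$-jet of $\Phi$ along $\Sigma$ can be taken arbitrarily close to that of the identity.
\end{theorem}
\begin{proof}
By hypothesis $Y$ has no zeros. Near each point of $\Sigma$ we can therefore choose coordinates such that every $\dd y^i$ is non-null and satisfies $\dd y^i(Y)\neq0$. Each of these coordinates defines a patch. Any endomorphism is locally of the form $\xi\otimes z_0+\sum_i\dd y^i\otimes z_i$. With a partition of unity we can then write
\[
\id=\M(g)+B_1+B_2+\dots~,
\]
where $B_j$ has compact support in a patch $U_j$ and vanishes on $\mathcal H_j$, and the family $\{U_j\}$ is locally finite.

We construct metrics $g^{(0)}=g$ and $g^{(j)}=\psi_j^*g^{(j-1)}$ such that
\[
W_j:=\M(g^{(j)})+B_{j+1}+B_{j+2}+\dots
\]
is invertible on $\Sigma$. This holds for $j=0$. Given $g^{(j-1)}$, apply Lemma \ref{loop} to $W_{j-1}$ and $B_j$, and then Lemma \ref{corrugation} to the resulting loop $Z$. We obtain
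\[
W_j=W_{j-1}-B_j+Z(\cdot,\mu y^1)+O(\mu^{-1})~.
\]
The error has compact support, so $W_j$ is invertible for large $\mu$.

We take the successive values of $\mu$ so large that three conditions hold. The supports of the $\psi_j$ form a locally finite family. Each $U_i$ remains a patch, and $\Sigma$ remains non-null, for all the metrics $g^{(j)}$. The locally finite composition $\psi=\psi_1\circ\psi_2\circ\cdots$ lies in a prescribed strong $C^2$ neighbourhood of the identity consisting of diffeomorphisms. Near any point $\M(\psi^*g)=W_j$ for large $j$, so $\psi^*g$ is regular along $\Sigma$.

Regularity of $\psi^*g$ is an open condition on $\psi$ in the strong $C^3$ topology, and analytic maps are dense in this topology \cite[Ch.~2, Thm.~5.1]{Hi}. We may thus assume $\psi$ analytic. Theorem \ref{main}, applied to $\kk=\psi^*g$, gives a solution with classical limit $\phi^*\psi^*g$, where $\phi=\id+O(t^3)$. Set $\Phi=\psi\circ\phi$.
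\end{proof}

If $\pi$ is symplectic, the transversality condition holds for every hypersurface. Near a single point a cubic change of coordinates replaces the corrugations.

\begin{corollary}\label{local}
Let $x\in M$ with $\pi(x)\neq0$. Every germ of an $n$-dimensional analytic metric with $Ric(g)=\lambda g$ is isometric to the germ at $x$ of the classical limit of an analytic noncommutative Einstein metric.
\end{corollary}
\begin{proof}
Transport the germ to $x$, and choose a non-null covector $\xi$ at $x$ with $Y=\pi(\cdot,\xi)\neq0$. Take coordinates $(t,y)$ centred at $x$ with $\dd t=\xi$ at $x$. Choose them so that, at $x$, each $\eta^i=\dd y^i$ is non-null, is orthogonal to $\xi$ and satisfies $\eta^i(Y)\neq0$. For constant vectors $a_i,b_i$ let
\[
\psi=\id+\sum_i\Big(\tfrac16(y^i)^3a_i+\tfrac12\,t\,(y^i)^2b_i\Big)~.
\]
The pullback by $\psi$ preserves the $1$-jet of the metric at $x$. As in \eqref{deltaM}, it adds to $\M$ at $x$ the term $\sum_i\eta^i(Y)(|\xi|^2\eta^i\otimes b_i-|\eta^i|^2\xi\otimes a_i)$, which is an arbitrary endomorphism. So $\psi^*g$ can be made regular near $x$, and Theorem \ref{main} applies.
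\end{proof}

Positive definite Einstein metrics are analytic in harmonic coordinates \cite{DK}. In that signature Corollary \ref{local} therefore covers all Einstein metrics.

\begin{remark}\label{antisym}
A solution of the unsymmetrized equation $Ric=\lambda\g$ of \cite{A} also solves \eqref{Einstein}. Hence the uniqueness part of Theorem \ref{main} holds for that equation too. The existence part does not.

Indeed, let $n\geq3$ and consider the Moyal--Weyl twist generated by $\partial_t$ and $\partial_{y^1}$. Let $k_0$ be the pullback of a constant diagonal metric by $\psi=\id+c$, with $c$ a homogeneous cubic. Then $g_0$ is flat. By Proposition \ref{first} and the proof of Theorem \ref{main}, the tangential components on $\Sigma$ of the first order antisymmetric part of $Ric$ can be computed from $k_0$. At the origin $L_{a\,jk}=X_a\partial_j\partial_kc$. For $c=(t\,y^1y^2+(y^1)^3)\,e$, with $e$ a non-null vector, the $y^1y^2$ component is a nonzero multiple of $|e|^2$. Its nonvanishing and the regularity of $k_0$ at the origin are two nonempty Zariski open conditions on $c$, so they can be satisfied together.
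\end{remark}

\section{Examples}\label{sec5}

We apply the results to spatially closed spacetimes and to a twist used in black hole perturbation theory. We then treat the reality condition on Moyal--Weyl space.

\subsection{Closed universes}

Let $\Sigma$ be a closed analytic three-manifold carrying an analytic solution of the vacuum constraints, with any cosmological constant. Let $g$ be its development on $(-\varepsilon,\varepsilon)\times\Sigma$. Since the Euler characteristic of $\Sigma$ vanishes, there is an analytic vector field $X$ on $\Sigma$ without zeros. The fields $X$ and $\partial_t$ commute and define the twist
\[
\F^{-1}=\exp\hbar\,(X\otimes\partial_t-\partial_t\otimes X)~.
\]
Its Poisson bivector has no zeros, and $Y=X$. By Theorem \ref{deform}, a neighbourhood of a Cauchy surface arbitrarily close to $\Sigma$ is the classical limit of a noncommutative Einstein manifold. No assumption is made on the topology of $\Sigma$ or on the Killing fields of $g$.

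\subsection{Schwarzschild exterior}

Let $g=-f\dd T^2+f^{-1}\dd\rho^2+\rho^2g_{S^2}$, with $f=1-2m/\rho$ and $\rho>2m>0$, and let
\[
\F^{-1}=\exp\hbar\,(\partial_\rho\otimes\partial_T-\partial_T\otimes\partial_\rho)~.
\]
Since $\partial_T$ is Killing, the star products in \eqref{LC} and \eqref{curv} are ordinary products and $g$ is an exact solution with $\lambda=0$. Linear perturbations for twists of this kind are studied in \cite{HJSS}.

Let $\Sigma$ be a Painlev\'e--Gullstrand slice, so that $\xi=\dd T+c\,\dd\rho$ with $c=f^{-1}\sqrt{2m/\rho}$. Here $D=\partial_\rho\Gamma$. With $u=\Gamma^T_{T\rho}=f'/(2f)$ and $v=\Gamma^\rho_{TT}=ff'/2$, formula \eqref{defM} gives
\[
\M\,\partial_T=cfu'\,\partial_T+\Big(fu'+\frac2{\rho^2}\Big)\partial_\rho~,\qquad
\M\,\partial_\rho=-\frac{u'}f\,\partial_T+c\Big(\frac{v'}f+\frac2{\rho^2}\Big)\partial_\rho~.
\]
On vectors tangent to the spheres $\M$ is multiplication by $-cf/\rho^2$. The determinant of the $(T,\rho)$ block is
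\[
\frac{2u'}{\rho^4f}\,(\rho^2+m\rho-3m^2)~,\qquad u'=-\frac{2m(\rho-m)}{\rho^2(\rho-2m)^2}~,
\]
which does not vanish for $\rho>2m$. So $g$ is regular along all of $\Sigma$.

Regularity is an open condition. On any relatively compact open part of $\Sigma$, all nearby analytic data satisfying the constraints therefore have a unique noncommutative evolution for this same twist. It solves the full nonlinear equations to all orders in $\hbar$.

\subsection{Real metrics on Moyal--Weyl space}

Let $M\subset\mathbb R^n$ and $\F^{-1}=\exp(\hbar\,\theta^{ab}\partial_a\otimes\partial_b)$, with $\theta$ real and antisymmetric. After the substitution $\hbar\to\mathrm i\hbar/2$ the star product is Hermitian, and the odd orders of the solutions found above become imaginary. For a real metric it is then natural to impose the real part of \eqref{Einstein}. Before the substitution this is the even part
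\begin{equation}\label{even}
\E_0(\g)+\hbar^2\E_2(\g)+\hbar^4\E_4(\g)+\dots=0~.
\end{equation}
A solution that is a real series in $\hbar^2$ stays real under the substitution.

\begin{theorem}\label{real}
Let $\theta\neq0$, and let $g$ be an analytic metric with $Ric(g)=\lambda g$ on an $n$-manifold. Each point has an analytic chart in which \eqref{even} has a real analytic solution $\g=g+\hbar^2g_2+\hbar^4g_4+\dots$.
\end{theorem}
\begin{proof}
We apply Theorem \ref{abstract} in the parameter $\hbar^2$, with $p=4$, with $\kk=\gamma=g$ and with $t$ a linear coordinate.

Let $\Gamma_{ijk}$ be the right hand side of the second equation in \eqref{LC} for the metric $g$, and let $\bar g$ be the $\star$-inverse of the matrix $g$. From \eqref{LC}, \eqref{curv} and $\partial_ig_{pl}=\Gamma_{ipl}+\Gamma_{ilp}$ we get
\begin{gather*}
Ric_{jk}=R_{ijkl}\star\bar g^{li}~,\qquad R_{ijkl}=\partial_i\Gamma_{jkl}-\partial_j\Gamma_{ikl}+\Lambda_{ik,jl}-\Lambda_{jk,il}~,\\
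\Lambda_{ik,jl}:=\Gamma_{ikp}\star\bar g^{pq}\star\Gamma_{jlq}~.
\end{gather*}
A superscript $(m)$ will denote the coefficient of $\hbar^m$. Changing the sign of $\hbar$ reverses star products and transposes $\bar g$. Hence $\Lambda^{(2)}$ is a symmetric bilinear expression in $\Gamma_{ik\,\cdot}$ and $\Gamma_{jl\,\cdot}$. In terms of the classical Christoffel symbols, $\Lambda^{(1)}_{ik,jl}=\theta^{ab}g_{pq}\,\partial_a\Gamma_{ik}^p\,\partial_b\Gamma_{jl}^q$. The tensor $\E_2(g)$ is the symmetric part of
\begin{equation}\label{E2}
R^{(2)}_{ijkl}\,g^{li}+\theta^{ab}\,\partial_aR^{(1)}_{ijkl}\,\partial_bg^{li}+\dots~,
\end{equation}
where the dots depend only on the $2$-jets of $g$ and of its classical curvature $R^{(0)}$. When $g$ is replaced by $\phi^*g$, the dots have order three in $\phi$ and the two displayed terms have order four. This gives assumption 1.

Let $\phi=\id+\frac{t^4}{24}w+O(t^5)$. On $\Sigma$ the $2$-jets of $g$ and of $R^{(0)}$ are unchanged, while $\partial_a\partial_b\Gamma_{ikp}$ changes by $\xi_a\xi_b\xi_i\xi_kw_p$. The term of $\Lambda^{(2)}$ quadratic in $w$ has the factor $\theta^{ab}\xi_a\xi_b=0$. So $\Lambda^{(2)}_{ik,jl}$ changes by $\xi_i\xi_kE_{jl}+\xi_j\xi_lE_{ik}$, for some symmetric tensor $E$. The first term of \eqref{E2} then changes by
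\[
\xi_j\,\xi^lE_{lk}+\xi_k\,\xi^lE_{lj}-\xi_j\xi_k\tr E-|\xi|^2E_{jk}~,
\]
and $N$ annihilates this tensor.

With $d$ as in \eqref{symbol}, the derivative $\partial_a\Lambda^{(1)}_{ik,jl}$ changes by $\xi_a(\xi_j\xi_ld_{ik}-\xi_i\xi_kd_{jl})$. Put $K^{li}=-Y^b\partial_bg^{li}$. The symmetric part of the second term of \eqref{E2} then changes by
\begin{equation}\label{symbol2}
\xi_j\xi_k\,K^{il}d_{il}-K^{il}\xi_i\xi_l\,d_{jk}~.
\end{equation}
This is linear in $w$, and $\sigma(w)$ is its image under $N$.

It remains to choose the chart so that $\sigma$ is invertible at the given point. Start with any chart and a non-null $\xi$ with $Y\neq0$. A quadratic change of coordinates gives the first derivatives of $g$ arbitrary values at the point. We arrange that $Y^b\partial_bg=g$ there. Then $K=g^{-1}$, and \eqref{symbol2} coincides with the right hand side of \eqref{symbol}. The cubic change of coordinates in the proof of Corollary \ref{local} leaves $K$ unchanged at the point and makes $\M$ invertible. Hence $\sigma$ is invertible nearby, which gives assumption 2.
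\end{proof}

\end{document}
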